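\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A short counterexample for the bilinear Hilbert transforms]
{A short counterexample to restricted weak type $(1,1,1/2)$ for the bilinear Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Alves and Grafakos showed that the bilinear Hilbert transform $H_\alpha$, $\alpha\ne0,1$, is not of restricted weak type $(1,1,1/2)$, and that at height $\lambda$ the estimate fails by at least a multiple of $\log\log\log(1/\lambda)$. We give a short elementary proof. It uses two explicit sets, defined by vanishing digits, for which the integrand lives on one side of the singularity for a large set of points $x$. The proof gives the larger factor $\log\log(1/\lambda)$, and a variant gives $\log(1/\lambda)/\log\log(1/\lambda)$.
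\end{abstract}

\subjclass[2020]{42B20}
\keywords{bilinear Hilbert transform, restricted weak type, digit expansions}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

The bilinear Hilbert transform with parameter $\alpha\in\R$ is the operator
\begin{equation}\label{eq:definition}
 H_\alpha(f_1,f_2)(x)
 =\text{p.v.}\int_\R f_1(x-\alpha y)\,f_2(x-y)\,\frac{\rd y}{y}.
\end{equation}
We shall only apply it to characteristic functions of finite unions of bounded intervals. The principal value then exists whenever $x$ is not an endpoint of one of the intervals, since $f_1(x-\alpha y)f_2(x-y)$ is constant near $y=0$.

These operators go back to Calder\'on's study of commutators~\cite{Cal1965}. For $\alpha\ne0,1$, Lacey and Thiele~\cite{LT1997,LT1999} proved that $H_\alpha$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ if
\[
 1<p_1,p_2\le\infty,\qquad
 \frac1p=\frac1{p_1}+\frac1{p_2},\qquad
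 \frac23<p<\infty.
\]
For estimates at $p=2/3$, see Di Plinio and Thiele~\cite{DPT} and Hu~\cite{Hu2026}; the latter paper also discusses the recent weak-type theorem of Di Plinio. Restricted weak type at the endpoint $p_1=p_2=1$ would mean that
\begin{equation}\label{eq:restricted}
 \lambda\,\big|\{x\in\R:\,|H_\alpha(\chi_A,\chi_B)(x)|>\lambda\}\big|^2
 \le C_\alpha\,|A|\,|B|
\end{equation}
for all $\lambda>0$ and all sets $A,B$ of finite measure. Alves and Grafakos~\cite[Theorem~1.1]{AG2026} disproved~\eqref{eq:restricted}. They established the theorem below with a factor $c_\alpha\log\log\log(1/\lambda)$ in place of $2^{-9}\log\log(1/\lambda)$. Our purpose is to give a short proof of their result, in this somewhat stronger form.

\begin{theorem}\label{thm:main}
Let $\alpha\in\R\setminus\{0,1\}$. There is $\lambda_\alpha>0$ with the following property. Whenever $0<\lambda<\lambda_\alpha$ and $h_0>0$, one can find $h\in(0,h_0)$ and sets $A,B\subseteq[0,1)$ of positive measure, both finite unions of intervals $[rh,(r+1)h)$ with $r\in\Z$, for which
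\begin{equation}\label{eq:main}
 \lambda\,\big|\{x\in\R:\,|H_\alpha(\chi_A,\chi_B)(x)|>\lambda\}\big|^2
 \ge 2^{-9}\log\log(1/\lambda)\,|A|\,|B|.
\end{equation}
\end{theorem}

This confirms the expectation, expressed in~\cite{AG2026}, that the triple logarithm can be improved. A small change in the construction improves it further.

\begin{theorem}\label{thm:log}
After decreasing $\lambda_\alpha$, the factor $2^{-9}\log\log(1/\lambda)$ in Theorem~\ref{thm:main} may be replaced by
\[
 2^{-11}\,\frac{\log(1/\lambda)}{\log\log(1/\lambda)}.
\]
\end{theorem}

Taking $\alpha y$ as the variable of integration in~\eqref{eq:definition} shows that
$H_\alpha(f_1,f_2)=\operatorname{sgn}(\alpha)H_{1/\alpha}(f_2,f_1)$.
As in~\cite{AG2026}, we may therefore assume from now on that
\[
 \alpha\in[-1,1)\setminus\{0\}.
\]

The idea is to remove the negative half of the kernel. We divide $[0,N)$ into unit intervals and, in each of them, define the two sets by requiring certain digits to vanish. Both sets have density about $\eps$. The digit positions depend on the unit interval. When $y\le0$, the conditions imposed on $x-\alpha y$ and $x-y$ have a position in common, and for most $x$ they are incompatible. When $y>1/(1-\alpha)$, they concern disjoint sets of positions, and are independent. For a large set of $x$ there is thus no cancellation in~\eqref{eq:definition}, and the integral is at least a multiple of $\eps^2\log N$, whereas~\eqref{eq:restricted} only allows a multiple of~$\eps^2$.

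The proof in~\cite{AG2026} runs differently. It constructs one input by a recursion inspired by the counterexample of Assani and Buczolich~\cite{AB2010} for the bilinear maximal function, uses Diophantine approximation of $\alpha$, and selects the other input by a counting argument that controls cancellation. None of these steps is needed here, and all values of $\alpha$ are treated together. Our proofs rely on no result from the literature, but the ingredients have precedents. Sets with restricted digits appear in the counterexamples of Christ~\cite{C2001} and Demeter~\cite{D2008} for trilinear operators. The contrast between periodic sets that are independent and periodic sets that resonate is familiar from the theory of Riemann sums; compare Rudin~\cite{R1964}. Making many scales contribute with one sign is also the aim of Honz\'ik's endpoint counterexample for rough bilinear singular integrals~\cite{Ho2026}, where this is achieved through the choice of the kernel. The dyadic splitting of a triangle used for Theorem~\ref{thm:log} is the classical device of Rademacher and Menshov.

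The paper is organized as follows. Section~\ref{sec:digits} contains a lemma on sets with vanishing digits. In Section~\ref{sec:sets} we define the two sets and examine the two halves of the integral. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:log}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:log}.

\section{Sets with vanishing digits}\label{sec:digits}

In this section we describe how translates of sets with vanishing digits intersect.

We say that a measurable set $P\subseteq\R$ has \emph{period} $p>0$ and \emph{density} $\delta$ if $P+p=P$ and $|P\cap[0,p)|=\delta p$. The period need not be minimal. Since $t/2\le\lfloor t\rfloor\le\lceil t\rceil\le2t$ for $t\ge1$, such a set satisfies
\begin{equation}\label{eq:periodic}
 \tfrac12\,\delta|I|\le|P\cap I|\le2\delta|I|
 \qquad\text{for every bounded interval $I$ with $|I|\ge p$.}
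\end{equation}

Fix an integer $K\ge3$. For a positive integer $k$ and a finite set $S$ of positive integers, let
\[
 Z_k:=\big\{t\in\R:\,K^kt\in\Z+[0,1/K)\big\},
 \qquad
 Z(S):=\bigcap_{k\in S}Z_k,
\]
with $Z(\emptyset)=\R$. Thus $t\in Z_k$ when the $(k+1)$st digit of the fractional part of $t$ in base $K$ is zero.

\begin{lemma}\label{lem:digits}
Let $S,T$ be finite sets of positive integers, let $a,b\in\R$, and set
\[
 P:=\big\{y\in\R:\,a-y\in Z(S),\ b-y\in Z(T)\big\}.
\]
\begin{enumerate}[\upshape(i)]
\item If $S\cap T=\emptyset$, then $P$ has period $1/K$ and density $K^{-\#S-\#T}$.
\item If $k\in S\cap T$ and $P\ne\emptyset$, then $\dist\big(K^k(a-b),\Z\big)<1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $P$ is the intersection of the sets $c_k-Z_k$, $k\in S\cup T$, where each $c_k$ is $a$ or $b$. Starting from $\R$, intersect with these sets in decreasing order of $k$. When $k$ is reached, the set obtained so far has period $K^{-k-1}$, while $c_k-Z_k$ consists of one interval of length $K^{-k-1}$ repeated with period $K^{-k}$. The new intersection therefore has period $K^{-k}$, and the density has been divided by $K$. This proves~(i).

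In case (ii), take $y\in P$. Both $K^k(a-y)$ and $K^k(b-y)$ lie in $\Z+[0,1/K)$, and we subtract one from the other.
\end{proof}

Taking $T=\emptyset$ in (i), we see that $Z(S)$ has period $1/K$ and density $K^{-\#S}$.

\section{The two sets}\label{sec:sets}

We now define the two inputs on a long interval $[0,N)$. Part~(i) of Lemma~\ref{lem:digits} will be applied to positive $y$, and part~(ii) to the remaining $y$.

\subsection{Parameters and definitions}

Let $n$ be an integer, sufficiently large in terms of $\alpha$ alone, let $K\ge n^2$ be an integer, and set
\[
 \eps:=K^{-n},\qquad N:=n.
\]
(We keep two letters because $N$ will be larger than $n$ in Section~\ref{sec:log}.) For integers $0\le i,j<N$, let
\begin{equation}\label{eq:positions}
 S_i:=\{i+n,\ldots,i+2n-1\},\qquad
 T_j:=\{j+1,\ldots,j+n\}.
\end{equation}
Then
\begin{equation}\label{eq:triangle}
 \#S_i=\#T_j=n,
 \qquad\text{and}\qquad
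 S_i\cap T_j\ne\emptyset\iff i\le j.
\end{equation}
The two sets are
\begin{equation}\label{eq:FG}
 F:=\bigcup_{i=0}^{N-1}\big([i,i+1)\cap\alpha Z(S_i)\big),
 \qquad
 G:=\bigcup_{j=0}^{N-1}\big([j,j+1)\cap Z(T_j)\big).
\end{equation}
They are finite unions of intervals. The sets $\alpha Z(S_i)$ and $Z(T_j)$ have density $\eps$ and periods $|\alpha|/K$ and $1/K$, respectively. Hence, using~\eqref{eq:periodic} for $F$,
\begin{equation}\label{eq:measures}
 |F|\le2\eps N,\qquad |G|=\eps N.
\end{equation}

The integral defining $H_\alpha(\chi_F,\chi_G)(x)$ extends over the set
\[
 Y_x:=\{y\in\R:\,x-\alpha y\in F,\ x-y\in G\}.
\]
Given $x$ and $y$, we write $i=\lfloor x-\alpha y\rfloor$ and $j=\lfloor x-y\rfloor$. By~\eqref{eq:FG},
\begin{equation}\label{eq:membership}
 y\in Y_x
 \iff
 0\le i,j<N,\quad \frac x\alpha-y\in Z(S_i),\quad x-y\in Z(T_j).
\end{equation}
We consider points $x$ in the interval $X:=[N/4,3N/4]$.

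\subsection{The two halves of the integral}

We first show that the positive half of the integral is large.

\begin{lemma}\label{lem:positive}
For every $x\in X$,
\[
 \int_{Y_x\cap(0,\infty)}\frac{\rd y}{y}>\frac{\eps^2\log N}{7}.
\]
\end{lemma}

\begin{proof}
Set $r_0:=\lceil1/(1-\alpha)\rceil$, and let $r$ be an integer with $r_0\le r\le N/4-1$. For $y\in(r,r+1)$, the points $x-\alpha y$ and $x-y$ lie in $(0,N)$, and the first exceeds the second by $(1-\alpha)y>1$. Thus $0\le j<i<N$, and $S_i\cap T_j=\emptyset$ by~\eqref{eq:triangle}.

Since $|\alpha|\le1$, each of $i$ and $j$ changes at most once as $y$ runs through $(r,r+1)$. Both are therefore constant on a subinterval of length at least $1/3\ge1/K$. By~\eqref{eq:membership} and Lemma~\ref{lem:digits}(i), on this subinterval $Y_x$ agrees with a set of period $1/K$ and density~$\eps^2$. So~\eqref{eq:periodic} gives $|Y_x\cap(r,r+1)|\ge\eps^2/6$. Summing over $r$, we obtain
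\[
 \int_{Y_x\cap(0,\infty)}\frac{\rd y}{y}
 \ge\frac{\eps^2}{6}\sum_{r_0\le r\le N/4-1}\frac1{r+1}
 \ge\frac{\eps^2}{6}\log\frac{N}{4(r_0+1)}
 >\frac{\eps^2\log N}{7},
\]
because $N\ge n$ is large in terms of $\alpha$.
\end{proof}

We next show that, for most $x$, the other half is absent.

\begin{lemma}\label{lem:negative}
There is a measurable set $E\subseteq X$ with $|E|>N/4$ such that $Y_x\subseteq(0,\infty)$ for every $x\in E$.
\end{lemma}

\begin{proof}
Set $\beta:=1/\alpha-1\ne0$ and, for $k\ge1$,
\[
 \Omega_k:=\big\{x\in\R:\,\dist(K^k\beta x,\Z)<1/K\big\}.
\]
This set has density $2/K$ and period $1/(|\beta|K^k)$, which is at most $1$ for large $n$. By~\eqref{eq:periodic},
\begin{equation}\label{eq:Omega}
 |\Omega_k\cap I|\le\frac{4|I|}{K}
 \qquad\text{for every bounded interval $I$ with $|I|\ge1$.}
\end{equation}

Suppose that $Y_x$ contains a point $y\le0$. Then $x-\alpha y\le x-y$, so $i\le j$. By~\eqref{eq:triangle}, \eqref{eq:membership}, and Lemma~\ref{lem:digits}(ii) with $a=x/\alpha$ and $b=x$,
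\begin{equation}\label{eq:resonance}
 x\in\Omega_k\qquad\text{for some }k\in S_i\cap T_j.
\end{equation}
By~\eqref{eq:positions}, such a $k$ satisfies $n\le k<2n$. We may therefore take
$E:=X\setminus\bigcup_{k=n}^{2n-1}\Omega_k$. Indeed, \eqref{eq:Omega} and $K\ge n^2$ give
\[
 |E|\ge\Big(1-\frac{4n}{K}\Big)|X|
 \ge\Big(1-\frac4n\Big)\frac N2>\frac N4.
 \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemmas~\ref{lem:positive} and~\ref{lem:negative}, together with~\eqref{eq:measures}, already contradict~\eqref{eq:restricted}. What remains is to match the parameters to a given $\lambda$ and to put the sets in the required form.

\begin{proof}
Let $\lambda>0$ be sufficiently small in terms of $\alpha$, write $L:=\log(1/\lambda)$, and apply the construction of Section~\ref{sec:sets} with
\[
 n:=\bigg\lfloor\frac{L}{4\log L}\bigg\rfloor,
 \qquad
 K:=\bigg\lfloor\Big(\frac{\log N}{7\lambda}\Big)^{1/(2n)}\bigg\rfloor.
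\]
This choice is admissible: $n\to\infty$ as $\lambda\to0$, and the inequalities $n^{4n}\le L^{4n}\le1/\lambda$ and $\log N\ge7$ give $K\ge n^2$. Moreover,
\[
 K^{2n}\le\frac{\log N}{7\lambda}<(K+1)^{2n}
 \le e^{2/n}K^{2n}\le\frac87K^{2n},
\]
so that
\begin{equation}\label{eq:lambda}
 \frac{\eps^2\log N}{8}\le\lambda\le\frac{\eps^2\log N}{7}.
\end{equation}

For $m\ge1$, let $F_m$ and $G_m$ be the unions of the intervals $[r2^{-m},(r+1)2^{-m})$, $r\in\Z$, contained in $F$ and in $G$, respectively. These sets increase with $m$ and exhaust $F$ and $G$ up to finitely many points. Let $x\in E$ be irrational. By Lemma~\ref{lem:negative}, monotone convergence, Lemma~\ref{lem:positive}, and~\eqref{eq:lambda},
\[
 H_\alpha(\chi_{F_m},\chi_{G_m})(x)
 =\int_0^\infty\chi_{F_m}(x-\alpha y)\,\chi_{G_m}(x-y)\,\frac{\rd y}{y}
 \ \nearrow\ \int_{Y_x}\frac{\rd y}{y}>\lambda
\]
as $m\to\infty$. Since $|E|>N/4$, we can fix $m$ so large that $h:=2^{-m}/N<h_0$ and
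\[
 \big|\{x\in\R:\,H_\alpha(\chi_{F_m},\chi_{G_m})(x)>\lambda\}\big|>\frac N4.
\]
In particular, $F_m$ and $G_m$ have positive measure.

The sets $A:=N^{-1}F_m$ and $B:=N^{-1}G_m$ lie in $[0,1)$ and are finite unions of intervals $[rh,(r+1)h)$. We have $|A||B|\le2\eps^2$ by~\eqref{eq:measures}, and
$H_\alpha(\chi_A,\chi_B)(x)=H_\alpha(\chi_{F_m},\chi_{G_m})(Nx)$.
Using~\eqref{eq:lambda} once more, we conclude that
\begin{equation}\label{eq:final}
 \lambda\,\big|\{x\in\R:\,|H_\alpha(\chi_A,\chi_B)(x)|>\lambda\}\big|^2
 \ge\frac{\eps^2\log N}{8\cdot16}
 \ge2^{-8}\,(\log N)\,|A|\,|B|.
\end{equation}
For small $\lambda$ we have $\log N=\log n\ge\frac12\log L$, and~\eqref{eq:main} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:log}}\label{sec:log}

The choices $N=n$ and~\eqref{eq:positions} entered the proof of~\eqref{eq:final} only through the inequality $N\ge n$, property~\eqref{eq:triangle}, and the deduction of Lemma~\ref{lem:negative} from~\eqref{eq:Omega} and~\eqref{eq:resonance}. In this section we secure all three with $N$ exponentially large in $n$.

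\begin{proof}
Let $N:=2^{n-1}\ge n$. For integers $0\le\ell<n$ and $q\ge0$, the positive integers $k(\ell,q):=1+\ell+nq$ are distinct. For $0\le i,j<N$, replace~\eqref{eq:positions} by
\[
 S_i:=\big\{k\big(\ell,\lceil i/2^\ell\rceil\big):\,0\le\ell<n\big\},
 \qquad
 T_j:=\big\{k\big(\ell,\lfloor j/2^\ell\rfloor\big):\,0\le\ell<n\big\}.
\]

\smallskip
\emph{Step $1$. Verification of~\eqref{eq:triangle}.}
Both sets have $n$ elements, and $k(\ell,q)$ belongs to both exactly when
\begin{equation}\label{eq:common}
 (q-1)2^\ell<i\le q2^\ell\le j<(q+1)2^\ell.
\end{equation}
This forces $i\le j$. Conversely, suppose that $i\le j$, and let $\ell\ge0$ be the least integer for which $[i,j]$ contains at most one multiple of $2^\ell$. Then $\ell<n$, because $j-i<2^{n-1}$. The interval does contain such a multiple. This is clear if $\ell=0$; otherwise it contains two consecutive multiples of $2^{\ell-1}$, one of which is a multiple of $2^\ell$. Writing this unique multiple as $q2^\ell$, we obtain~\eqref{eq:common}.

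\smallskip
\emph{Step $2$. Verification of Lemma~\ref{lem:negative}.}
Suppose that $Y_x$ contains a point $y\le0$. By~\eqref{eq:resonance}, $x\in\Omega_{k(\ell,q)}$ for a pair $(\ell,q)$ satisfying~\eqref{eq:common}; in particular, $0\le q<N/2^\ell$. Since
\[
 i\le x-\alpha y\le x-y<j+1,
\]
both $x-\alpha y$ and $x-y$ lie within $2^\ell$ of $q2^\ell$. The identity
\[
 (1-\alpha)(x-q2^\ell)=(x-\alpha y-q2^\ell)-\alpha(x-y-q2^\ell)
\]
then places $x$ in the closed interval $I_{\ell,q}$ with center $q2^\ell$ and length $2^{\ell+2}/(1-\alpha)\ge1$. By~\eqref{eq:Omega} and $K\ge n^2$,
\[
 \sum_{\ell=0}^{n-1}\ \sum_{0\le q<N/2^\ell}
 \big|\Omega_{k(\ell,q)}\cap I_{\ell,q}\big|
 \le\frac{16nN}{(1-\alpha)K}
 \le\frac{16N}{(1-\alpha)n}
 <\frac N4
\]
for large $n$. Removing the sets $\Omega_{k(\ell,q)}\cap I_{\ell,q}$ from $X$ leaves a set $E$ as in Lemma~\ref{lem:negative}.

\smallskip
\emph{Step $3$. Conclusion.}
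The argument of Section~\ref{sec:proof}, with the same formulas for $n$ and $K$, now gives~\eqref{eq:final} with $N=2^{n-1}$. For small $\lambda$,
\[
 \log N=(n-1)\log2\ge\frac{L}{8\log L},
 \qquad L=\log(1/\lambda),
\]
and the theorem follows.
\end{proof}

\end{document}
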